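\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{assumption}[teo]{Assumption}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cl}{\mathcal}
\newcommand{\fr}{\mathfrak}

\begin{document}

\title{Linear relations among isogenous points on modular curves}
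\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a morphism from a modular curve to an abelian variety and an elliptic curve $E$ over $\bar\Q$ without complex multiplication, we study the linear relations among the images of the points isogenous to $E$. We prove that, up to a finite-dimensional space, they are the relations that hold identically on the upper half plane. It follows that the largest number of such points with image in a group of rank $r$ has order of magnitude $r\log\log r$. For these morphisms, this is a sharp quantitative form of the finiteness conjectured by Buium and Poonen. We also show that $n$ points have independent images once the isogenies connecting them to each other and to $E$ have degree $\gg n^{2+\epsilon}$. Finally, for every $n$ prime to the level, we compute up to a bounded error the rank generated by Harris's points over the $n$-division field of $E$.
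\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article deals with the points that an isogeny class of elliptic curves without complex multiplication produces on an abelian variety parametrized by a modular curve. These points are the non-CM counterparts of Heegner points. Harris (\cite{harris}) used them to exhibit growth of Mordell--Weil ranks in division towers, and Buium and Poonen (\cite{bp0}) raised the problem of describing the linear relations among them. Finiteness theorems are known, and so is the shape of the relations among a \emph{fixed} number of points, but to our knowledge the group of \emph{all} relations has not been determined. Here we determine it up to finite rank, and we derive bounds of optimal order from this description.

Fix a congruence subgroup $\Gamma\subset\SL_2(\Z)$, with compact modular curve $X_\Gamma$, an abelian variety $A$ over $\bar\Q\subset\C$, and a non-constant morphism
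\[ \varphi:X_\Gamma\longrightarrow A \]
over $\bar\Q$ that sends some cusp to a torsion point. By the Manin--Drinfeld theorem, $\varphi$ sends every cusp to a torsion point. We also view $\varphi$ as a function on the upper half plane $\fr H$.

Fix an elliptic curve $E$ over $\bar\Q$ without complex multiplication, and write $E(\C)=\C/(\Z\tau_0+\Z)$. The \emph{isogeny class} $\cl I\subset X_\Gamma(\bar\Q)$ is the set of points whose underlying elliptic curve is isogenous to $E$. It consists of the classes $[\gamma\tau_0]$ with $\gamma\in\GL_2^+(\Q)$. Since $\tau_0$ is not quadratic, the point $[\gamma\tau_0]$ determines $\gamma$ up to scalars and left multiplication by $\Gamma$. The \emph{rank} of an abelian group $\Lambda$ is $\dim_\Q\Lambda\otimes\Q$.

\subsection{Isogenous points and groups of finite rank}

We first recall what is known; in most of these works $A$ is an elliptic curve. Breuer (\cite{breuer}) showed that an infinite subset of $\cl I$ generates a group of infinite rank when $E$ is not isogenous to $A$. Buium and Poonen conjectured that the image of $\cl I$ meets every subgroup of finite rank in a finite set (\cite[Conjecture 1.7]{bp}). For certain parts of $\cl I$ and certain groups of rank $r$, they obtained bounds of the form $cp^r$, where $p$ is an auxiliary prime (\cite{bp0}). Their conjecture was proved by Baldi (\cite{baldi}) using equidistribution and by Dill (\cite{dill}) using o-minimality.

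Pila and Tsimerman (\cite[Theorem 1.5]{pt}) described, for each fixed $n$, the dependencies among $n$ points. Their theorem implies that the size of the intersection above is bounded by some function of the rank, and that $n$ points are independent if they are far enough apart in terms of $n$. It gives no rate of growth in either statement. In the vertical direction, Wuthrich (\cite{wuthrich}) took $A=E$ and, under some hypotheses, computed the rank generated by the points coming from isogenies of $p$-power degree for one prime $p$.

The theorems of Baldi and of Pila and Tsimerman also cover CM points and arbitrary correspondences between $X_\Gamma$ and $A$. We claim nothing in those two settings.

\subsection{The space of relations}

Let $\Div(\cl I)$ be the $\Q$-vector space with basis $\cl I$.

\begin{defi}
An element $\sum_in_i[\gamma_i\tau_0]$ of $\Div(\cl I)$ is a \emph{relation} if
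\[ \sum_in_i\,\varphi(\gamma_i\tau)=0\quad\text{in }A(\C)\otimes\Q \]
for $\tau=\tau_0$. It is a \emph{universal relation} if this equality holds for all $\tau\in\fr H$. We write $\Rel$ for the space of relations and $\Rel_0$ for the subspace of universal ones.
\end{defi}

Universal relations involve no arithmetic of $E$. They are the linear relations common to the translates $f|\gamma_i$ of the weight two cusp forms $f$ pulled back from $A$. For example, if $\varphi$ parametrizes an elliptic curve over $\Q$ with Hecke eigenvalues $a_p$, then $T_p[y]-a_p[y]$ is universal for all $y\in\cl I$ and all $p$ not dividing the level. Our main result is the following.

\begin{teo} \label{thm-A}
The vector space $\Rel/\Rel_0$ is finite-dimensional.
\end{teo}

This is Theorem \ref{main} combined with Lemma \ref{W-lemma}. The quotient need not vanish: $X_0(11)$ is an elliptic curve of rank zero with a rational point of $j$-invariant $-11^2$. Theorem \ref{thm-A} can be regarded as a non-CM analogue of Mazur's conjecture on Heegner points, proved by Cornut and Vatsal (\cite{cornut}, \cite{vatsal}), in which all primes may divide the degrees of the isogenies.

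\subsection{Sharp bounds}

Let $\nu(r)$ be the supremum, over all subgroups $\Lambda\subset A(\bar\Q)$ of rank at most $r$, of the number of $y\in\cl I$ with $\varphi(y)\in\Lambda$. All constants below may depend on $\varphi$ and $E$.

\begin{teo} \label{thm-B}
There are constants $c_1,c_2>0$ such that, for all large $r$,
\[ c_1\,r\log\log r\leq\nu(r)\leq c_2\,r\log\log r. \]
\end{teo}

For $y,y'\in\cl I$, let $\delta(y,y')$ be the degree of the cyclic isogeny between the underlying elliptic curves. Put $y_0:=[\tau_0]$.

\begin{teo} \label{thm-C}
For every $\epsilon>0$ there is a constant $c$ with the following property. If $y_1,\dots,y_n\in\cl I$ satisfy $\delta(y_i,y_j)\geq cn^{2+\epsilon}$ for all $0\leq i<j\leq n$, then $\varphi(y_1),\dots,\varphi(y_n)$ are linearly independent over $\Z$. When $\varphi$ is a modular parametrization of an elliptic curve over $\Q$, the number $2$ cannot be lowered.
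\end{teo}

For the last statement, let $\varphi_0:X_0(N_0)\to A$ be a modular parametrization of an elliptic curve over $\Q$. Suppose that $E$ and a cyclic subgroup $B\subset E$ of order $N_0$ are defined over a number field $k_0$. For $n$ prime to $N_0$, let $\Lambda_n\subset A(k_0(E[n]))$ be the group generated by the points $\varphi_0(E/C,(B+C)/C)$, with $C$ cyclic of order dividing $n$. Put $\psi(n):=n\prod_{p\mid n}(1+1/p)$.

\begin{teo} \label{thm-D}
There is a constant $d$ such that $\psi(n)-d\leq\rk\Lambda_n\leq\psi(n)$ for all $n$ prime to $N_0$. Moreover, there is a finite set of primes such that, if $n$ is divisible by none of them, then $\rk\Lambda_n$ equals $\psi(n)$ when $\varphi_0(E,B)$ has infinite order and $\psi(n)-1$ otherwise.
\end{teo}

These three theorems are proved in Section \ref{sec-applications}.

\subsection{Large primes and small primes}

By Serre's open image theorem, $W:=\Rel/\Rel_0$ is a representation of an open subgroup of $\GL_2(\widehat\Z)$. Using this Galois action to obtain independence is an idea of \cite{harris} and \cite{wuthrich}. The difficulty is to bound the level of $W$ at all primes at once.

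Suppose that $\GL_2(\Z_p)$ acts non-trivially on $W$ for a large prime $p$. Then a $p$-adic abelian integral on a modular curve $X(M)$, with $p\nmid M$, is constant on many clusters of at least $p$ points. As in the method of Chabauty and Coleman (\cite{coleman}), this forces zeros modulo $p$. We have no bound for $M$, but none is needed. We show that a non-zero mod $p$ modular form of weight $2$ or $8$ vanishes to order at least $p-2$ on a fixed proportion of a fibre of the $j$-map, and its degree is too small for this. Serre--Tate expansions were applied to questions of this kind in \cite{bp}.

At the finitely many remaining primes we use Kirillov models to move each irreducible piece of $W$ to one fixed modular curve. There we conclude with the height argument of Demjanenko and Manin and a theorem of Szpiro and Ullmo.

\section{The tower of modular curves}

Let $\Af$ be the ring of finite adeles of $\Q$, and put $G:=\GL_2(\Af)$ and $K_p:=\GL_2(\Z_p)$. Write $K(M)\subset\GL_2(\widehat\Z)$ and $K_p(a)\subset K_p$ for the principal congruence subgroups of levels $M$ and $p^a$. For a $\Q$-vector space $V$, put $V_\C:=V\otimes_\Q\C$.

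\subsection{Points of the tower}

For $M\geq3$ let $X(M)$ be the compactified curve over $\Q$ that classifies elliptic curves with a basis of the $M$-torsion. Its geometric components are distinguished by the Weil pairing. A non-cuspidal geometric point of the tower $\varprojlim X(M)$ is a pair $(E',\eta)$, where $E'$ is an elliptic curve up to isogeny and $\eta$ is an isomorphism from $\Af^2$ to the rational adelic Tate module of $E'$.

The group $G$ acts on the right by $(E',\eta)g=(E',\eta g)$. This action is defined over $\Q$ and extends to the cusps. An element $g$ permutes the geometric components through the class of $\det g$ in $\Af^\times/\Q_{>0}=\widehat\Z^\times$.

For $\tau\in\fr H$ let $x_\tau$ be the point given by $\C/(\Z\tau+\Z)$ and the basis $(\tau,1)$. Then $x_{\gamma\tau}=x_\tau\gamma^t$ for $\gamma\in\GL_2^+(\Q)$. Put $x:=x_{\tau_0}$. Since $E$ has no complex multiplication, the map $g\mapsto xg$ identifies
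\[ \cl T:=G/\Q^\times\GL_2(\widehat\Z) \]
with the set of isomorphism classes of curves isogenous to $E$.

\subsection{Choice of the level} \label{level}

Choose a model of $E$ over a number field $k$, and let $\rho:\Gal(\bar\Q/k)\to\GL_2(\widehat\Z)$ be the representation on its Tate module. Thus $\sigma(x)=x\rho(\sigma)$. The image of $\rho$ is open by Serre's theorem (\cite{serre}).

Composing $\varphi$ with a covering $X_{\Gamma'}\to X_\Gamma$ does not change $\Rel/\Rel_0$, and it changes $\nu(r)$ by a bounded factor. We may therefore pass to a sufficiently divisible level $N\geq3$, enlarge $k$, and assume the following:
\begin{itemize}
\item $\Gamma=\Gamma(N)$, so that $X_\Gamma$ is the component $X^\circ$ of $X(N)$ through $x$;
\item $A$, $X^\circ$ and $\varphi$ are defined over $k$;
\item the image of $\rho$ is $K(N)$.
\end{itemize}
We extend $\varphi$ by zero to the other components of $X(N)$.

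\subsection{The space of translates}

The group $G$ acts by $(g\Phi)(y):=\Phi(yg)$ on functions from the complex points of the tower to $A(\C)\otimes\Q$. Let $\cl M$ be the $\Q$-span of the functions $g\varphi$ with $g\in G$, and let $\cl M^\circ\subset\cl M$ be the span of those with $g\in\GL_2^+(\Q)$.

\begin{lemma} \label{M-lemma}
\begin{enumerate}
\item If $N\mid M$, every element of $\cl M^{K(M)}$ has a positive multiple that is induced by a $k$-morphism $X(M)\to A$ sending all cusps to $0$.
\item There is a decomposition $\cl M_\C=\pi_1\oplus\dots\oplus\pi_s$, where each $\pi_i=\bigotimes'_p\pi_{i,p}$ is the finite part of a cuspidal automorphic representation of weight two. The component of $\varphi$ in $\pi_i$ is non-zero and fixed by $K(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A multiple of the element is an integral combination of translates of $\varphi$. It is thus a $k$-morphism $X(M')\to A$, for some multiple $M'$ of $M$, which sends cusps to torsion points. Add up its translates under $K(M)/K(M')$ and multiply by a suitable integer.

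(2) Let $\Omega:=\varinjlim H^0(X(M),\Omega^1)$. Pulling back differentials gives a $\Q$-linear, $G$-equivariant map
\[ \cl M\longrightarrow\Hom_k\bigl(H^0(A,\Omega^1),\Omega\otimes_\Q k\bigr), \]
which is injective by (1). The target is a finite sum of copies of $\Omega$, and $\Omega_\C$ is the direct sum of the finite parts of the weight two cuspidal representations. The claim follows because $\varphi$ generates $\cl M_\C$.
\end{proof}

In particular, each $\pi_{i,p}$ is irreducible, admissible and infinite-dimensional. Define
\[ W:=\{\Phi\in\cl M^\circ\mid\Phi(x)=0\}. \]

\begin{lemma} \label{W-lemma}
\begin{enumerate}
\item A non-zero element of $\cl M^\circ$ is non-constant on the geometric component through $x$.
\item The map $[\gamma\tau_0]\mapsto\gamma^t\varphi$ induces isomorphisms $\Div(\cl I)/\Rel_0\simeq\cl M^\circ$ and $\Rel/\Rel_0\simeq W$.
\item The spaces $\cl M^\circ$ and $W$ are stable under $K(N)$.
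\end{enumerate}
\end{lemma}

\begin{proof}
The group $\GL_2^+(\Q)$ preserves each component, so an element $\Phi\in\cl M^\circ$ vanishes on the components that do not lie above $X^\circ$. Those above $X^\circ$ are permuted transitively by $\Gal(\bar\Q/k)$, because the image of $\rho$ is $K(N)$. If $\Phi$ is constant on one of them, then by Lemma \ref{M-lemma}(1) it vanishes there, hence everywhere. This proves (1). Part (2) follows, since $(\gamma^t\varphi)(x_\tau)=\varphi(\gamma\tau)$.

Strong approximation for $\SL_2$ gives $K(N)\GL_2^+(\Q)\subset\GL_2^+(\Q)K(N)$, so $\cl M^\circ$ is stable under $K(N)$. The same holds for $W$ because $(\rho(\sigma)\Phi)(x)=\sigma(\Phi(x))$.
\end{proof}

\subsection{Isogenies of $p$-power degree} \label{tree}

Fix a prime $p$. Let $\cl C_n$ be the set of cyclic subgroups of order $p^n$ of $(\Q_p/\Z_p)^2$, which we identify with $E[p^\infty]$ by means of $x$. For $C\in\cl C_n$ choose $g_C\in\GL_2(\Q_p)$ with $g_C\Z_p^2/\Z_p^2=C$. The union of the $\cl C_n$ is the vertex set $\cl T_p=\GL_2(\Q_p)/\Q_p^\times K_p$ of the Bruhat--Tits tree, and $\cl T$ is the restricted product of the $\cl T_p$.

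For $n\geq1$ we call $C,C'\in\cl C_n$ \emph{siblings} if $pC=pC'$. A \emph{family} is an equivalence class of siblings. It has $p+1$ elements if $n=1$ and $p$ elements otherwise.

Let $H_0:=\Q[\cl C_0]$, and for $n\geq1$ let $H_n\subset\Q[\cl C_n]$ be spanned by the differences of siblings. The sums over families span a complement of $H_n$ isomorphic to $\Q[\cl C_{n-1}]$, so $\Q[\cl C_n]\simeq H_0\oplus\dots\oplus H_n$. The group $K_p$ has $n+1$ orbits on $\cl C_n\times\cl C_n$. Hence the $H_n$ are absolutely irreducible and pairwise non-isomorphic representations of $K_p$.

\begin{lemma} \label{beta}
Let $V$ be a smooth representation of $\GL_2(\Q_p)$ in characteristic $0$ that is generated by $V^{K_p}$. Consider the $K_p$-equivariant map
\[ \beta:\bigoplus_{n\geq0}H_n\otimes V^{K_p}\longrightarrow V \]
induced by $C\otimes v\mapsto g_Cv$, and let $V_n$ be the image of the summands of index at most $n$. Then $V_n$ contains $g_CV^{K_p}$ for all $C\in\cl C_n$, and it contains $\sum_{C\in\cl F}g_Cv$ for every family $\cl F\subset\cl C_{n+1}$ and every $v\in V^{K_p}$. In particular, $\beta$ is surjective.
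\end{lemma}

\begin{proof}
The operator $T:=\sum_{C\in\cl C_1}g_C$ and the scalar matrix $z:=\diag(p^{-1},p^{-1})$ preserve $V^{K_p}$. If $\cl F$ is the family of those $C\in\cl C_{n+1}$ with $pC=D$, then
\[ \sum_{C\in\cl F}g_Cv=g_DTv-g_{pD}zv, \]
where the last term is absent for $n=0$. Both assertions follow by induction on $n$.
\end{proof}

\section{Abelian integrals on residue discs} \label{sec-local}

In this section $p\geq5$ is a prime and $M\geq3$ is prime to $p$. Let $R\subset\C_p$ be the ring of Witt vectors of $\bar\F_p$, and let $v$ be the valuation with $v(p)=1$. A bar denotes reduction to $\bar\F_p$. We fix an embedding $\bar\Q\subset\C_p$ and suppose that $E$ extends to an elliptic curve over $R$.

Let $\alpha$ be a level $M$ structure on $E$. For $C\in\cl T_p$ let $y_C:=(E/C,\alpha)$ be the resulting point of $X(M)$. These points are pairwise distinct, as $E$ has no complex multiplication.

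Fix $n\geq1$. The points $y_C$ with $C\in\cl C_n$ have the same Weil pairing, so they lie on one connected component $Y$ of the smooth proper model of $X(M)$ over $R$. Let $\xi\in H^0(Y,\Omega^1)$ be a differential with $\bar\xi\neq0$. On a residue disc with parameter $u$ we may write $\xi=\sum_{m\geq1}b_mu^{m-1}du$ with $b_m\in R$. The primitive
\[ F(u):=\sum_{m\geq1}\frac{b_m}{m}u^m \]
converges on the disc. We work under the following hypothesis.

\begin{assumption} \label{constant}
If $C,C'\in\cl C_n$ are siblings and $y_C$, $y_{C'}$ lie in the same residue disc, then $F(y_C)=F(y_{C'})$.
\end{assumption}

\subsection{The ordinary case}

Let $f$ be the weight two form attached to $\xi$ by the Kodaira--Spencer isomorphism, and let $\theta=q\,d/dq$. The Rankin--Cohen bracket
\[ B(f):=2f\,\theta^2f-3(\theta f)^2 \]
is a modular form of weight $8$ (\cite[\S7]{cohen}). By the $q$-expansion principle it is defined over $R$.

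\begin{lemma} \label{bracket}
The reduction of $B(f)$ is non-zero.
\end{lemma}

\begin{proof}
Let $h:=\bar f^{-1/2}\in\bar\F_p(\!(q^{1/2M})\!)$. Then $\theta^2h=-\frac14h^5B(\bar f)$. Suppose that $B(\bar f)=0$. Since $\theta$ acts diagonally on the powers of $q$, we get $\theta h=0$, and so $\theta\bar f=0$. But $\bar f$ has filtration $2$, because $2<p-1$. By Katz's theorem (\cite{katz-theta}), $\theta$ kills no form whose filtration is prime to $p$.
\end{proof}

We use two facts on the Serre--Tate coordinate $t$ of an ordinary residue disc, whose ring of functions is $R[\![t-1]\!]$.
\begin{enumerate}
\item Division by the canonical subgroup is given by $t\mapsto t^p$ (\cite[\S4.1]{katz-st}).
\item Over the Igusa tower the Hodge bundle has a canonical generator. Under the Kodaira--Spencer isomorphism, its square corresponds to a differential that equals $dq/q$ at the cusps and $dt/t$ in suitably normalized Serre--Tate coordinates (\cite[Theorem 3.7.1]{katz-st}).
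\end{enumerate}
The derivation dual to this differential is $\theta$. Hence, if $\xi=f(t)\,dt/t$ on an ordinary disc, the expansion of $B(f)$ on that disc is $2f\,\theta^2f-3(\theta f)^2$ with $\theta=t\,d/dt$.

\begin{prop} \label{ordinary}
Suppose that $\bar E$ is ordinary. Then the reduction of $B(f)$ vanishes to order at least $p$ at the point $\bar y_\alpha:=\bigl(\bar E/\bar E[p^n](\bar\F_p),\alpha\bigr)$.
\end{prop}

\begin{proof}
Choose $p$ siblings $C\in\cl C_n$ that reduce injectively. The corresponding points $y_C$ reduce to $\bar y_\alpha$. They have the same quotient by the canonical subgroup, namely $E/(C+E[p])$. Being distinct, they have Serre--Tate coordinates $\zeta t_0$, where $t_0$ is fixed and $\zeta$ runs over the $p$-th roots of unity.

Write $f(t)=\sum_{i=0}^{p-1}t^if_i(t^p)$ with $f_i\in R[\![t-1]\!]$. For $i\neq0$ put $F_i:=(i+p\theta)^{-1}f_i$. This series lies in $R[\![t-1]\!]$ and is congruent to $f_i/i$ modulo $p$. For a suitable convergent series $F_0$ we have
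\[ F(t)=F_0(t^p)+\sum_{i=1}^{p-1}t^iF_i(t^p). \]
By Assumption \ref{constant}, $F(\zeta t_0)$ does not depend on $\zeta$. Therefore $F_i(t_0^p)=0$ for all $i\neq0$, so neither $F_i$ nor $f_i$ is a unit. It follows that $\bar f(t)$ is constant modulo $(t-1)^p$. Hence $\theta\bar f$ and $\theta^2\bar f$ are divisible by $(t-1)^p$, and so is $B(\bar f)$.
\end{proof}

\subsection{The supersingular case}

Suppose now that $\bar E$ is supersingular. All the points $y_C$ with $C\in\cl C_n$ reduce to the $n$-th Frobenius twist of $(\bar E,\alpha)$, which we again denote by $\bar y_\alpha$. Put
\[ h_n:=\frac1{p^{n-1}(p+1)}. \]
Note that if the parameter of a point has valuation less than $1$, this valuation does not depend on the choice of the parameter over $R$.

\begin{lemma} \label{distances}
For $C\in\cl C_n$, the parameter of $y_C$ has valuation $h_n$. If $n\geq2$ and $u$, $u(1+\varepsilon)$ are the parameters of two distinct siblings, then for all $m\geq1$
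\[ v\Bigl(\frac{(1+\varepsilon)^m-1}{m}\Bigr)=\begin{cases}v(\varepsilon)&\text{if }p\nmid m,\\ v(\varepsilon)-(p+1)h_n&\text{if }p\mid m.\end{cases} \]
\end{lemma}

\begin{proof}
Consider the moduli space of $p$-isogenies with level $M$ structure at a supersingular point. Let $w$ and $u$ be parameters for the source and the target. The completed local ring is a regular quotient of $R[\![w,u]\!]$, and its special fibre is the reduced union of the Frobenius and Verschiebung loci (\cite[Theorem 5.1.1 and \S13.4]{km}). It is therefore cut out by an equation
\begin{equation} \label{kronecker}
\bigl(w-\lambda(u^p)\bigr)\bigl(u-\mu(w^p)\bigr)+p\,e(w,u)=0
\end{equation}
with $\lambda,\mu\in T\cdot R[\![T]\!]^\times$. Regularity forces $e$ to be a unit. For a given $w$, the $p+1$ roots $u$ are the parameters of the $p+1$ isogenous points. The Newton polygon of \eqref{kronecker} shows the following:
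\begin{itemize}
\item if $v(w)\geq1$, all roots have valuation $1/(p+1)$;
\item if $v(w)\leq1/(p+1)$, then $p$ roots have valuation $v(w)/p$ and the last one has valuation at least $p\,v(w)$.
\end{itemize}

We prove the first assertion by induction on $n$, for all $\alpha$ at once. For $n=1$ use the first case, as $(E,\alpha)$ is defined over $R$. For $n\geq2$ let $w$ be the parameter of $y_{pC}$. The roots correspond to the $p$ members of the family of $C$ and to a point with underlying curve $E/p^2C$. The parameter of the latter has valuation $h_{n-2}$ if $n\geq3$, and at least $1$ if $n=2$. So the members of the family give the $p$ roots of valuation $h_n$.

Now let $n\geq2$, and put $h:=h_n$, $u':=u(1+\varepsilon)$ and $\mu_0:=\mu(w^p)$. Then $v(\mu_0)>h$, and \eqref{kronecker} gives
\[ \lambda(u'^p)-\lambda(u^p)=p\cdot\frac{\bigl(e(w,u')-e(w,u)\bigr)(u-\mu_0)-e(w,u)(u'-u)}{(u-\mu_0)(u'-\mu_0)}. \]
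The left side has the valuation of $u'^p-u^p$, and the numerator on the right has the valuation of $u'-u$. Hence
\begin{equation} \label{epsilon}
v\bigl((1+\varepsilon)^p-1\bigr)=v(\varepsilon)+1-(p+1)h.
\end{equation}
Since $(1+\varepsilon)^p-1-\varepsilon^p$ has valuation at least $v(\varepsilon)+1$, both sides of \eqref{epsilon} equal $p\,v(\varepsilon)$. This gives $v(\varepsilon)=(1-p^{1-n})/(p-1)\geq1/p$.

The formula for $p\nmid m$ follows from $v(\varepsilon)>0$. Moreover, $v((1+\varepsilon)^p-1)\geq1>1/(p-1)$. For $p\mid m$ we therefore have
\[ v\bigl((1+\varepsilon)^m-1\bigr)=v\bigl((1+\varepsilon)^p-1\bigr)+v(m)-1, \]
and \eqref{epsilon} completes the proof.
\end{proof}

\begin{prop} \label{supersingular}
Suppose that $\bar E$ is supersingular. Then $\bar\xi$ vanishes to order at least $p-2$ at $\bar y_\alpha$.
\end{prop}

\begin{proof}
Let $l$ be the least index such that $b_l$ is a unit, so that the order of vanishing is $l-1$. Suppose that $l\leq p-2$, and put $h:=h_n$.

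First let $n=1$. By Assumption \ref{constant}, $F$ minus a constant has $p+1$ distinct zeros of valuation $h=1/(p+1)$. By the theory of Newton polygons there is an $m\geq p+1$ with
\[ v(b_m/m)+mh\leq v(b_l/l)+lh=lh. \]
This implies $m-(p+1)v(m)\leq p-2$. However, $m-(p+1)v(m)\geq p-1$ for all $m\geq p+1$, because $p\geq5$. This is a contradiction.

Now let $n\geq2$, and take two distinct siblings as in Lemma \ref{distances}. Assumption \ref{constant} says that
\[ \sum_{m\geq1}b_mu^m\,\frac{(1+\varepsilon)^m-1}{m\varepsilon}=0. \]
By the lemma, the $m$-th term has valuation $v(b_m)+mh$ if $p\nmid m$, and $v(b_m)+(m-p-1)h$ if $p\mid m$. The numbers $v(b_m)$ are integers or infinite, and $(l+1)h<1$. The term $m=l$ has valuation $lh$, and every term with $m\neq l,p$ has larger valuation. The term $m=p$ has valuation either $-h$ or at least $1-h>lh$. In both cases exactly one term has minimal valuation, so the sum is not zero. This is again a contradiction.
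\end{proof}

\section{Finiteness of the space of relations}

Let $S$ be the finite set of primes $p$ such that $p\leq N^3$, or $p$ ramifies in $k$, or $E$ or $A$ has bad reduction at a prime of $k$ above $p$.

\subsection{Large primes}

\begin{prop} \label{large}
If $p\notin S$, then $K_p$ acts trivially on $W$.
\end{prop}

\begin{proof}
Suppose not, and choose a non-trivial irreducible $K_p$-subrepresentation of $W$. Lemma \ref{beta} applies to $\cl M$, and $\beta$ has a $K_p$-equivariant section. Since the $H_n$ are absolutely irreducible and distinct, our subrepresentation is $\beta(H_n\otimes\Psi)$ for some $n\geq1$ and some $\Psi\in\cl M^{K_p}$. Thus
\[ \Phi_{C,C'}:=(g_C-g_{C'})\Psi \]
is a non-zero element of $W$ for all distinct siblings $C,C'\in\cl C_n$. After scaling, $\Psi$ is a $k$-morphism $X(M)\to A$, where $M$ is a multiple of $N$ prime to $p$.

Let $\alpha_0$ be the level $M$ structure on $E$ given by $x$, and let $\cl A$ be its orbit under the kernel of $\SL_2(\Z/M\Z)\to\SL_2(\Z/N\Z)$. If $\kappa\in K(N)$ has trivial $p$-component, then $\kappa\Phi_{C,C'}\in W$ by Lemma \ref{W-lemma}. Evaluating at $x$, we find that
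\begin{equation} \label{torsion}
\Psi(E/C,\alpha)-\Psi(E/C',\alpha)\ \text{ is torsion}
\end{equation}
for all $\alpha\in\cl A$ and all siblings $C,C'\in\cl C_n$. All these points $(E/C,\alpha)$ lie on one geometric component of $X(M)$. The map $\Psi$ is non-constant on it, since otherwise $\Phi_{C,C'}$ would be constant on the component through $x$.

As $p\notin S$, we are in the setting of Section \ref{sec-local}. Let $Y$ be the model of this component over $R$. Choose an invariant differential $\omega$ on $A$ whose pullback to $Y$ is non-zero, and let $\xi$ be the multiple of $\Psi^*\omega$ by a power of $p$ that is integral with $\bar\xi\neq0$.

By the N\'eron property, $\Psi$ extends to a morphism from $Y$ to the abelian scheme over $R$ with generic fibre $A$. After a translation, it maps a given residue disc into the formal group. Up to a scalar factor and an additive constant, the primitive $F$ is the composite of this map with the formal logarithm attached to $\omega$. That logarithm is a homomorphism to $\C_p$, so it kills torsion. Hence \eqref{torsion} implies Assumption \ref{constant} for every $\alpha\in\cl A$.

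By Lemma \ref{bracket} and Propositions \ref{ordinary} and \ref{supersingular}, there is a non-zero modular form of weight $2$ or $8$ on $\bar Y$ that vanishes to order at least $p-2$ at $\bar y_\alpha$ for every $\alpha\in\cl A$. These points are pairwise distinct. Indeed, an automorphism of $\bar E$ that is trivial on $\bar E[N]$ is the identity, so the points $(\bar E,\alpha)$ are distinct, and Frobenius twisting is bijective on points.

A non-zero form of weight $w$ on $\bar Y$ has $w\cdot\#\SL_2(\Z/M\Z)/24$ zeros. Therefore
\[ (p-2)\,\frac{\#\SL_2(\Z/M\Z)}{\#\SL_2(\Z/N\Z)}\leq\frac{\#\SL_2(\Z/M\Z)}3. \]
This gives $p\leq2+N^3/3$, contrary to $p\notin S$.
\end{proof}

\subsection{Small primes} \label{small}

Fix $a\geq1$ with $a\geq v_p(N)$ for all $p$, and let $p\in S$. For $r\in\Z$ let $U(r)\subset\GL_2(\Q_p)$ be the group of upper unipotent matrices with upper right entry in $p^r\Z_p$. Let $T(a):=\{\diag(t,1)\mid t\in1+p^a\Z_p\}$.

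The Kirillov model (\cite[\S2]{jl}) realizes $\pi_{i,p}$ as a space of functions $\phi$ on $\Q_p^\times$. The matrix $\bigl(\begin{smallmatrix}t&b\\0&1\end{smallmatrix}\bigr)$ sends $\phi(y)$ to $\chi(by)\phi(ty)$, where $\chi$ is an additive character with kernel $\Z_p$.

Let $V'_{i,p}$ be the space of vectors that are fixed by $T(a)U(0)$ and have average zero over $U(-1)$. In the Kirillov model these are functions supported on $\Z_p^\times$ and invariant under $1+p^a\Z_p$. Hence the space
\[ V_{i,p}:=V'_{i,p}+\pi_{i,p}^{K_p(a)} \]
is finite-dimensional.

\begin{lemma} \label{kirillov}
Let $\varrho$ be an irreducible representation of $K_p(a)$ that occurs in some $\pi_{i,p}$. There are a non-zero $w\in\varrho$ and an element $g\in\GL_2(\Q_p)$ such that, for every $j$, every $K_p(a)$-equivariant map $\varrho\to\pi_{j,p}$ sends $w$ into $gV_{j,p}$.
\end{lemma}

\begin{proof}
If $\varrho$ is trivial, take $g=1$. Suppose that it is not, and let $L$ be the group of lower triangular matrices in $K_p(a)$.

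By the Cartan decomposition, $\pi_{i,p}$ is spanned by the vectors $\kappa\diag(p^e,1)w_0$, with $\kappa\in K_p$, $e\geq0$ and $w_0$ fixed by $K_p(a)$. Such a vector is fixed by $\kappa L\kappa^{-1}$. Projecting to $\varrho$, we obtain an element $\kappa\in K_p$ and a non-zero $w_1\in\varrho$ fixed by $\kappa L\kappa^{-1}$.

Since $K_p(a)=U(a)L$ is normal in $K_p$ and $\varrho$ is non-trivial, $w_1$ is not fixed by $\kappa U(a)\kappa^{-1}$. Let $r>a$ be the least integer such that $\kappa U(r)\kappa^{-1}$ fixes $w_1$. Let $w$ be $w_1$ minus its average over $\kappa U(r-1)\kappa^{-1}$. Then $w$ is non-zero, is fixed by $\kappa T(a)U(r)\kappa^{-1}$, and has average zero over $\kappa U(r-1)\kappa^{-1}$.

These groups lie in $K_p(a)$, so any image of $w$ in $\pi_{j,p}$ satisfies the same two conditions. They say that this image lies in $\kappa\diag(p^r,1)V'_{j,p}$.
\end{proof}

\subsection{End of the proof}

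We need two known results on heights.

\begin{prop} \label{heights}
\begin{enumerate}
\item Let $Y$ be a smooth projective connected curve over $\bar\Q$ with a base point $c$. The set of $y\in Y(\bar\Q)$ such that $\Psi(y)$ is torsion for some non-constant morphism $\Psi:Y\to A$ with $\Psi(c)=0$ has bounded height.
\item Among the curves isogenous to $E$, only finitely many have $j$-invariant of height below a given bound.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is the argument of Demjanenko and Manin (see \cite[\S5.2]{serre-mw}). The morphisms with $\Psi(c)=0$ form a lattice. As the height $h(y)$ tends to infinity, the quadratic form $\Psi\mapsto\hat h(\Psi(y))/h(y)$ converges to a positive definite form on this lattice, given by the degree.

Part (2) follows from the theorem of Szpiro and Ullmo (\cite[Th\'eor\`eme 1.1]{su}): if $C\subset E$ is cyclic of order $n$, the stable Faltings height of $E/C$ is $\frac12\log n+O(\log\log n)$ as $n\to\infty$. The stable Faltings height is bounded above in terms of the height of $j$.
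\end{proof}

\begin{teo} \label{main}
The space $W$ is finite-dimensional.
\end{teo}

\begin{proof}
By Proposition \ref{large}, $W_\C$ lies in the subspace of $\cl M_\C$ fixed by all $K_p$ with $p\notin S$. We identify this subspace with $\bigoplus_j\bigotimes_{p\in S}\pi_{j,p}$. Its subspace $V:=\bigoplus_j\bigotimes_{p\in S}V_{j,p}$ is finite-dimensional, so it is fixed by $K(M_0)$ for some multiple $M_0$ of $N$.

The space $W_\C$ is a sum of irreducible representations of $\prod_{p\in S}K_p(a)\subset K(N)$. Let $\varrho\simeq\bigotimes_{p\in S}\varrho_p$ be one of them. Apply Lemma \ref{kirillov} to each $\varrho_p$ and take the tensor product of the resulting vectors. This gives $g\in G$ with $\varrho\cap gV\neq0$.

In particular, $W_\C$ meets $g\cl M_\C^{K(M_0)}$ non-trivially. Both spaces are defined over $\Q$, so there is $\Psi\in\cl M^{K(M_0)}$ such that $g\Psi$ is a non-zero element of $W$. Then $\Psi$ vanishes at $xg$. By Lemma \ref{W-lemma}(1), it is non-constant on the component of $X(M_0)$ through $xg$.

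By Lemma \ref{M-lemma}(1) and Proposition \ref{heights}(1), the height of $j(xg)$ is bounded independently of $\varrho$. By Proposition \ref{heights}(2), the class of $g$ in $\cl T$ lies in a finite set independent of $\varrho$. The space $g\cl M^{K(M_0)}$ depends only on this class.

Hence there is an integer $M_1$, independent of $\varrho$, such that $\varrho$ meets $\cl M_\C^{K(M_1)}$ non-trivially. The latter space is stable under $\GL_2(\widehat\Z)$, so it contains $\varrho$. Thus $W_\C\subset\cl M_\C^{K(M_1)}$, which is finite-dimensional by admissibility.
\end{proof}

\section{Arithmetic applications} \label{sec-applications}

\subsection{Independent translates at one prime}

Let $\pi_p$ be an infinite-dimensional irreducible admissible representation of $\GL_2(\Q_p)$, and let $b\geq0$ be such that $\pi_p^{K_p(b)}\neq0$. For a vertex $z\in\cl T_p$ represented by $g$, put $\pi_p[z]:=g\,\pi_p^{K_p(b)}$. We say that a set $Z\subset\cl T_p$ is \emph{free} if the sum of the subspaces $\pi_p[z]$, for $z\in Z$, is direct.

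\begin{lemma} \label{local-free}
\begin{enumerate}
\item If $b=0$, every subset of $\cl T_p$ that contains no entire family is free.
\item If $b\geq1$, then $\cl T_p$ is a finite union of free sets.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $w$ span the line $\pi_p^{K_p}$. The map $\beta$ of Lemma \ref{beta} is non-zero on each $H_n\otimes w$. Otherwise a non-zero vector would be fixed by two distinct conjugates of the maximal subgroup $\SL_2(\Z_p)$, hence by $\SL_2(\Q_p)$, which is impossible. So $\beta$ is injective.

Consider a non-trivial relation $\sum c_Cg_Cw=0$, and let $n$ be the largest index such that $c_C\neq0$ for some $C\in\cl C_n$. Then $n\geq1$. By Lemma \ref{beta} and the injectivity of $\beta$, the $H_n$-component of $\sum_{C\in\cl C_n}c_CC$ is zero. Thus $c_C$ is constant on the families in $\cl C_n$, and the support of the relation contains an entire family.

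(2) There is an integer $d$ such that $\pi_p[z]\cap\pi_p[z']=0$ whenever $z$ and $z'$ are at distance $d$. Indeed, after a translation this intersection is fixed by $K_p(b)$ and by $U(b-d)$. The space $\pi_p^{K_p(b)}$ is finite-dimensional, and the Kirillov model has no non-zero vector fixed by all the $U(r)$.

The tree has bounded valency, so it is a finite union of sets whose distinct elements are at distance greater than $2d$. We claim that such a set is free. Suppose that $\sum_{z\in Z}w_z=0$, where $Z$ is a non-empty finite subset of it and $0\neq w_z\in\pi_p[z]$. By Schneider and Stuhler (\cite{ss}), the sequence
\[ \bigoplus_{\text{edges }\{z,z'\}}\pi_p[z]\cap\pi_p[z']\overset\partial\longrightarrow\bigoplus_z\pi_p[z]\longrightarrow\pi_p \]
is exact. So $(w_z)=\partial c$ for some finitely supported chain $c$. The end points of the support of $c$ belong to $Z$, so $c$ is supported on the convex hull of $Z$.

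Fix $z^*\in Z$, and choose $z\in Z$ as far as possible from $z^*$. Let $z,z_1,z_2,\dots$ be the path from $z$ to $z^*$. The vertex $z$ is an end point of the convex hull. The vertices $z_1,\dots,z_d$ lie outside $Z$ and have valency two in the hull, since otherwise another point of $Z$ would be within distance $2d$ of $z$. Hence $c$ takes the value $\pm w_z$ on each of the first $d$ edges of the path. This gives $w_z\in\pi_p[z]\cap\pi_p[z_d]=0$, a contradiction.
\end{proof}

\subsection{Points in groups of finite rank}

Let $\pi:=\pi_1$, and use the notation above with $b=v_p(N)$ at each prime $p$. For $z=(z_p)\in\cl T$ put $\pi[z]:=\bigotimes_p\pi_p[z_p]$, and define free subsets of $\cl T$ as before. Since $\pi[z]\subset\pi_p[z_p]\otimes\bigotimes'_{q\neq p}\pi_q$, we have the following criterion.
\begin{itemize}
\item[$(*)$] If the image of $Z\subset\cl T$ in $\cl T_p$ is free and all fibres of $Z\to\cl T_p$ are free, then $Z$ is free.
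\end{itemize}

\begin{prop} \label{global-free}
There is a constant $c>0$ such that every set $Z\subset\cl T$ with $n\geq3$ elements has a free subset with at least $cn/\log\log n$ elements.
\end{prop}

\begin{proof}
Put $y:=\max\{8,N,\log n\}$ and $\vartheta:=1-2/y$.

\emph{Step 1.} We claim that if all elements of a finite set $Z'\subset\cl T$ have the same coordinates at the primes $p\leq y$, then $Z'$ has a free subset with at least $(\#Z')^\vartheta$ elements.

We use induction on $\#Z'$; the case $\#Z'\leq1$ is clear. Choose $p>y$ such that $Z'\to\cl T_p$ is not constant. From each family entirely contained in the image, discard a member whose fibre is smallest. What remains of the image is free by Lemma \ref{local-free}(1).

Let $m_1\geq\dots\geq m_q$ be the sizes of the fibres over such a family, and let $m$ be their sum. Here $q\geq p$. We have $m_1^\vartheta\geq m_1m^{\vartheta-1}$. For $i\geq2$ we have $m_i\leq m/2$, so $m_i^\vartheta\geq2^{2/y}m_im^{\vartheta-1}$. Therefore
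\[ \sum_{i<q}m_i^\vartheta\geq m^{\vartheta-1}\Bigl(m-m_q+(2^{2/y}-1)(q-2)m_q\Bigr)\geq m^\vartheta, \]
because $(2^{2/y}-1)(q-2)\geq2(1-2/y)\log2\geq1$. The claim now follows from the induction hypothesis for the remaining fibres, from $(*)$, and from the subadditivity of $t\mapsto t^\vartheta$.

\emph{Step 2.} For each prime $p\leq y$ in turn, replace $Z$ by a subset whose image in $\cl T_p$ is free. If $p\nmid N$, discarding smallest fibres as above keeps a proportion at least $1-1/p$. If $p\mid N$, Lemma \ref{local-free}(2) lets us keep a fixed positive proportion. By Mertens' estimate we are left with $\gg n/\log y$ elements.

Partition them according to their coordinates at the primes $p\leq y$. By Step 1, each class has a free subset containing a proportion at least $n^{-2/y}\geq e^{-2}$ of it. The union of these subsets is free, by repeated use of $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
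The fibres of $\cl I\to\cl T$ have at most $N^3$ elements. If a point of $\cl I$ lies above $z$, its class in $\cl M^\circ$ projects to a non-zero vector of $\pi[z]$. By Proposition \ref{global-free}, the classes of any $n\geq3$ points of $\cl I$ span a subspace of $\cl M^\circ$ of dimension at least $c'n/\log\log n$, for some constant $c'>0$. Their images in $A$ thus generate a group of rank at least
\[ \frac{c'n}{\log\log n}-\dim W. \]
Together with Theorem \ref{main}, this gives the upper bound.

For the lower bound, let $D$ be the product of the primes $p\leq y$ with $p\nmid N$. There are $n_y:=\prod_{p\mid D}(p+2)$ cyclic subgroups $C\subset E$ of order dividing $D$. Let $g_C\in G$ be the product of the matrices attached to the primary parts of $C$.

Fix $g\in G$. For each $C$ choose $\kappa_C\in\GL_2(\widehat\Z)$ such that $xgg_C\kappa_C$ maps to $X^\circ$. We obtain $n_y$ points of $\cl I$, whose images in $A$ are the values at $xg$ of elements of $\sum_Cg_C\cl M^{K(N)}$. For each $p\mid D$, the operator $T$ in the proof of Lemma \ref{beta} preserves $\cl M^{K(N)}$. So one subgroup of order $p$ is redundant for each $p$, and this sum has dimension at most
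\[ r_y:=\dim\cl M^{K(N)}\cdot\prod_{p\mid D}(p+1). \]
We have $n_y/r_y\gg\log y$ and $\log r_y\asymp y$.

Given a large $r$, let $y$ be the largest integer with $r_y\leq r$, so that $y\asymp\log r$. Choose $\lfloor r/r_y\rfloor$ elements $g$ for which the resulting sets of points are pairwise disjoint. Their union has $\gg r\log\log r$ points, and its image generates a group of rank at most $r$.
\end{proof}

\subsection{Well separated points}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Give $\cl M_\C$ a $G$-invariant inner product. By Theorem \ref{main}, there is an $M$ such that $K(M)$ fixes $\varphi$ and $W$.

The local components of weight two cuspidal representations are tempered. By \cite{chh}, their matrix coefficients on vectors of bounded level are bounded by a constant times the Harish-Chandra function. The value of this function at a vertex of $\cl C_e$ is at most $(e+1)p^{-e/2}$. Hence, for each $\epsilon'>0$, there is a constant $c'$ such that
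\[ |\langle gw,w'\rangle|\leq c'm^{-1/2+\epsilon'}\|w\|\,\|w'\|\qquad\text{for all }w,w'\in\cl M_\C^{K(M)}, \]
where $m$ is the degree of the cyclic isogeny between the curves underlying $x$ and $xg$.

Let $g_i\varphi$ be the class of $y_i$ in $\cl M^\circ$. Suppose that all the $\delta(y_i,y_j)$ are at least $D$, and put $\eta:=c'D^{-1/2+\epsilon'}$, with $\epsilon'<1/2$. If the $\varphi(y_i)$ are dependent, then after renumbering there is an element $w=\sum_ic_ig_i\varphi$ of $W$ with $c_1=1$ and $|c_i|\leq1$ for all $i$. Pairing with $w$ gives $\|w\|\leq n\eta\|\varphi\|$. Pairing with $g_1\varphi$ then gives
\[ \|\varphi\|^2\leq\|w\|\,\|\varphi\|+n\eta\|\varphi\|^2\leq2n\eta\|\varphi\|^2. \]
This is impossible for $D=cn^{2+\epsilon}$ if $\epsilon'$ is small enough and $c$ is large enough.

If $A$ is an elliptic curve over $\Q$, then $a_p=0$ for infinitely many $p$ by Elkies' theorem (\cite{elkies}). For such a $p$ and any $y\in\cl I$, the images of the $p+1$ points of $T_p[y]$ add up to a torsion point. These points are related to each other by cyclic isogenies of degree $p^2$, and $y$ can be taken arbitrarily far from $y_0$. So the exponent $2$ is optimal.
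\end{proof}

\subsection{Ranks over division fields}

\begin{proof}[Proof of Theorem \ref{thm-D}]
Choose $\tau_0$ representing $(E,B)$, and let $\varphi$ be obtained from $\varphi_0$ as in \S\ref{level}. For $C$ cyclic of order dividing $n$, let $\Phi_C\in\cl M^\circ$ be the class of the point $(E/C,(B+C)/C)$. On the part of the tower above $X^\circ$ it coincides with $g_C\varphi_0$. Let $V$ be the span of the $\Phi_C$. Then
\[ \Lambda_n\otimes\Q\simeq V/(V\cap W). \]

For $p^e\,\|\,n$, let $Z_p$ be obtained from $\cl C_0\cup\dots\cup\cl C_e$ by removing one member of each family. Then $\#Z_p=\#\cl C_e=\psi(p^e)$, so $Z:=\prod_pZ_p$ has $\psi(n)$ elements. The universal relations $T_p[y]-a_p[y]$ show that the $\Phi_C$ with $C\in Z$ span $V$.

These $\Phi_C$ are also independent. Indeed, the maps $g_C\varphi_0$ are defined over $\Q$ on some $X(M)$, which is irreducible over $\Q$. So a rational combination of them that vanishes on one component vanishes everywhere. Pulling back an invariant differential, we get a relation among the translates of a non-zero vector in the automorphic representation of $A$, and this vector is spherical at all $p\mid n$. By Lemma \ref{local-free}(1) at these primes, the relation is trivial. Thus $\dim V=\psi(n)$, and the first assertion holds with $d=\dim W$.

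Suppose now that no prime of $S$ divides $n$. The group $\prod_{p\mid n}K_p$ permutes the $\Phi_C$, transitively on those with $C$ of a given order. By Proposition \ref{large}, it fixes $W$ pointwise. Hence every element of $V\cap W$ is a combination of the sums $\sum_{\#C=m}\Phi_C$ with $m\mid n$. By the Hecke relations, each of these sums is a multiple of $\varphi$. So $V\cap W$ equals $\Q\varphi$ if $\varphi_0(E,B)$ is torsion, and it is zero otherwise.
\end{proof}

\end{document}
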